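\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\tr}{{\rm tr}}
\newcommand{\im}{{\rm Im}\,}
\begin{document}
\begin{center}
{\Large\bf Electromagnetic self-energies of mesons of any spin
and the limits of Dashen's theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The generalization of Dashen's theorem to massive mesons is studied in
large-$N_c$ QCD, without a model lagrangian. From large-$N_c$ analyticity
and collinear factorization we show that, for every $J^{PC}$ of the quark
model, infinitely many nonets violate Dashen's relations in the chiral
limit. The violation is established in the absorptive part of the
self-energy. It includes the axial-vector channel, where the relations had
been found to hold in an effective theory. For that channel we derive a
lower bound on the violation in terms of the $K^{*0}\to K^0\gamma$ width.
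\end{abstract}

{\bf PACS} number(s): 13.40.Dk, 11.30.Rd, 11.15.Pg

\section{Introduction}

Dashen's theorem \cite{Da} and its corrections \cite{corr} govern the
electromagnetic masses of the pseudoscalar mesons. Let $\delta$ be the
on-shell self-energy of $O(\alpha)$, that is, the shift of the pole in
squared mass. In the chiral SU(3) limit the theorem reads
\begin{equation}
\Delta\equiv(\delta_{\pi^+}-\delta_{\pi^0})-(\delta_{K^+}-\delta_{K^0})=0,
\qquad \delta_{\pi^0}=0,\qquad \delta_{K^0}=0. \label{D}
\end{equation}
Reading the subscripts as flavour labels, one can ask whether
eq.~(\ref{D}) holds for other nonets.

Gao and Yan \cite{GY} (see also \cite{GLY}) examined this at one loop in a
$U(3)_L\times U(3)_R$ chiral theory truncated at four derivatives. They
found that eq.~(\ref{D}) holds for the lowest axial-vector nonet and fails
for the lowest vector nonet. Bijnens and Gosdzinsky \cite{BG} had obtained
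the latter conclusion with the $1/N_c$ expansion and a cutoff estimate of
short-distance photons; further model results are in \cite{GY2}. We know of
no model-independent result for axial-vector mesons or for higher spins.

Here the question is treated in large-$N_c$ QCD for all quantum numbers of
the quark model. We show that in each of the channels
$0^{-+},0^{++},1^{--},1^{++},1^{+-},2^{++},2^{--},2^{-+},\ldots$
\begin{equation}
\im\delta_{K^0}<0\quad\mbox{for infinitely many nonets}, \label{main}
\end{equation}
and that these nonets violate all three relations (\ref{D}). We also show
that the $K^{*0}K^0\gamma$ vertex, which spoils the vector relations in
\cite{GY}, forces a violation among the $1^{++}$ nonets:
\begin{equation}
\sum_n\frac{\im\Delta_n}{m_n}\ \ge\
\frac32\,\frac{f_P^2\,\Gamma(K^{*0}\to K^0\gamma)}{\omega_V^3}
\left(\sum_n\frac{f_n^2}{\omega_n^3}\right)^{-1}. \label{bound}
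\end{equation}
Here $m_n$ and $f_n$ are the masses and decay constants of these nonets, and
$f_P$ is the Goldstone decay constant. The vector meson has mass $m_V$ and
is taken to be lighter than all $1^{++}$ mesons, as in nature. The photon
energies are $\omega_V=m_V/2$ and $\omega_n=(m_n^2-m_V^2)/2m_n$.

We take three massless flavours with fixed charges
$Q={\rm diag}(\frac23,-\frac13,-\frac13)$, and expand first in $\alpha$ and
then in $1/N_c$. Two standard properties of QCD are assumed.

(A) {\it Large-$N_c$ analyticity} \cite{largeN}. The theory confines and
breaks chiral symmetry, and its mesons form a discrete spectrum of narrow
nonets. Form factors of quark bilinears are meromorphic, with poles at meson
masses, and obey dispersion relations with finitely many subtractions.

(B) {\it Collinear factorization} \cite{ERBL}. Let a local quark bilinear
create a flavour non-singlet meson and a real photon with large spacelike
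total momentum. At leading power the amplitude is a convergent convolution
of a perturbative kernel with the twist-two distribution amplitude of the
meson. Derivations are given in \cite{GKN} for vector and axial currents,
and in \cite{KN} for scalar and pseudoscalar densities. The source enters
only through the kernel, and we use (B) also for bilinears with derivatives.

The idea that perturbative logarithms require infinitely many poles is
Witten's \cite{largeN}; for form factors see \cite{MAB}. We apply it to
amplitudes whose poles are radiative decays with prescribed $J^{PC}$, and
whose leading logarithm can be shown not to vanish.

Sec.~2 reduces eq.~(\ref{D}) to a criterion that contains the results of
\cite{GY}. Eqs.~(\ref{main}) and (\ref{bound}) are derived in Secs.~3 and 4,
and their scope is discussed in Sec.~5.

\section{Dashen's theorem reexamined in large-$N_c$ QCD}

Describe a member of a nonet by a flavour matrix $X$ with
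$\|X\|^2\equiv\tr X^\dagger X=1$. At order $\alpha N_c^0$ both ends of the
photon lie on the valence quark loop. The flavour factors are
$\tr X^\dagger Q^2X$, $\tr X^\dagger XQ^2$ and $\tr X^\dagger QXQ$, and
charge conjugation gives the first two the same coefficient. A second quark
loop costs $1/N_c$, unless it is joined to the first by the photon alone.
Hence, for any spin,
\begin{equation}
\delta(X)=a\,\|[Q,X]\|^2+b\,\|\{Q,X\}\|^2+c\,|\tr\,QX|^2+O(\alpha/N_c).
\label{abc}
\end{equation}
For vector mesons this is the decomposition of \cite{BG}. The coefficient
$c$ collects the one-photon-reducible graphs and vanishes unless
$J^{PC}=1^{--}$. In that case its leading term is $e^2f^2=O(\alpha N_c)$,
where $f$ is the decay constant. Inserting the charges,
\begin{equation}
\delta_{\pi^+}=\delta_{K^+}=a+\frac b9,\qquad \delta_{K^0}=\frac{4b}9,
\end{equation}
\begin{equation}
\delta_{\pi^0}=\frac52\,\delta_{K^0}+\frac c2,\qquad
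\Delta=-\frac32\,\delta_{K^0}-\frac c2. \label{rel}
\end{equation}
Thus eq.~(\ref{D}) holds if and only if $b=c=0$. Outside the $1^{--}$
channel its three relations are equivalent to one another.

For Goldstone bosons $b=0$, because the $\bar ds$ axial charge commutes with
$Q$ and keeps the $K^0$ massless. There is also a simple way to obtain $b=0$
for any spin in a single-trace effective lagrangian. On the $d,s$ subspace
$Q$ is a multiple of the identity. Suppose that the photon, and the neutral
vector fields into which it converts, enter the relevant vertices only
through commutators. These vertices then vanish for a $d\bar s$ meson, and
so does its self-energy.

This is what happens in \cite{GY}. The $K_1^0$ vertices there contain the
difference $-\rho^0+\omega-\sqrt2\phi$ of the $d\bar d$ and $s\bar s$ vector
fields, while the anomalous $K^{*0}$ vertex contains their sum.

To test $b=0$ in QCD we use unitarity. At order $\alpha N_c^0$ the only cuts
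of the $d\bar s$ self-energy pass through the photon and one meson $M$. For
the $d\bar s$ member $X^0$ of a nonet, therefore,
\begin{equation}
\im\delta_{K^0}=-m_X\sum_M\Gamma(X^0\to M\gamma). \label{opt}
\end{equation}
The terms cannot cancel, so a single nonzero radiative decay excludes
eq.~(\ref{D}). If several nonets of the same $J^{PC}$ are degenerate,
eq.~(\ref{opt}) applies to the trace of their self-energy matrix, and at
least one eigenvalue has a negative imaginary part.

\section{Generalization of Dashen's theorem to mesons of any spin}

In each channel we construct an amplitude
$A(s)=\langle M(p)\gamma(k)|O(0)|0\rangle$, with $q=p+k$ and $s=q^2$, whose
poles are $d\bar s$ mesons of the desired $J^{PC}$. We then show by explicit
calculation that $A$ is not a rational function.

Let $p^2=m^2$ and $\kappa=k\cdot p=(s-m^2)/2$. Take a vector $t$ orthogonal
to $p$ and $k$ with $t^2=s/\kappa^2$; it is real for $s<0$. Define
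\begin{equation}
z=\frac{p}{\kappa}-\frac{\kappa+m^2}{\kappa^2}\,k+t,\qquad
\xi^\mu=\frac1\kappa\,\epsilon^{\mu\nu\rho\sigma}t_\nu p_\rho k_\sigma .
\end{equation}
Then
\begin{equation}
z^2=z\cdot q=0,\qquad z\cdot k=-z\cdot p=1,\qquad \xi^2=t^2,
\end{equation}
and $\xi$ is orthogonal to $p$, $k$, $t$ and $z$. We use $\xi$ as the
unnormalized photon polarization. The source is
\begin{equation}
O=\bar\psi_d\,\Omega\,
\Big(\tfrac i2\,z\cdot\overleftrightarrow D\Big)^n\psi_s ,
\end{equation}
with $\Omega$ and $n$ given in the following table. In the first three rows
$J\ge1$, and $\slashed q$ stands for a total derivative. The last four
columns are explained below.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{clcccccc}
\hline
row & channel & $\Omega$ & $n$ & $\Pi$ & $l$ & $T_1$ & $T_2/T_1$\\ \hline
1 & $P=C=(-1)^J$ & $\slashed z$ & $J-1$ & $\slashed p\gamma_5$ & $J+1$
  & $-E$ & $+1$\\
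2 & $P=C=(-1)^{J+1}$ & $\slashed z\gamma_5$ & $J-1$ & $\slashed p$ & $J+1$
  & $E$ & $+1$\\
3 & $P=-C=(-1)^{J+1}$ & $\slashed q\slashed z\gamma_5$ & $J-1$
  & $\slashed p\slashed t$ & $J$ & $-2E$ & $-1$\\
4 & $0^{++}$ & $1$ & $0$ & $\slashed p\slashed\xi$ & $0$ & $8$ & $+1$\\
5 & $0^{-+}$ & $\gamma_5$ & $0$ & $\slashed p\slashed t$ & $0$ & $E$
  & $+1$\\ \hline
\end{tabular}
\end{center}
These rows exhaust the quantum numbers of the quark model. In the rest frame
of $q$, $z$ is a complex null three-vector, and $O$ is homogeneous of degree
$J$ in $z$. Hence $O$ is a symmetric traceless spatial tensor and creates
only spin $J$. For $n=0$ the values of $P$ and $C$ are the familiar ones,
and each derivative reverses both.

The operators of rows 1--3 have twist two. They could mix only with
operators carrying a total derivative along $z$, and these vanish because
$z\cdot q=0$. So all five are multiplicatively renormalized,
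$O(\mu)\propto\alpha_s(\mu)^\gamma$ at large $\mu$. With
$C_F/\beta_0=3/22$ and $H_J=\sum_{i=1}^J1/i$, the standard one-loop
exponents \cite{ERBL,BB} are
\begin{equation}
\gamma_J=\frac3{22}\Big(4H_J-3-\frac2{J(J+1)}\Big),\quad
\gamma^T_J=\frac3{22}(4H_J-3),\quad \gamma_S=-\frac9{22}, \label{gam}
\end{equation}
for rows 1--2, row 3, and rows 4--5 respectively.

Next we choose the final meson. It has spin $j=l+1$, with $l$ taken from the
table. For row 1, let $M$ be a meson created by the spin-$j$ operator of row
2, and conversely for row 2; in both cases take helicity zero. For rows
3--5, let $M$ be created by the spin-$j$ operator of row 3, and take a
combination of helicities $\pm1$. Such mesons exist: at short distance the
two-point function of each of these operators is a nonzero quark loop, so by
(A) it has poles.

The leading-twist Dirac projector of $M$ is the entry $\Pi$. In rows 3--5 it
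is $\slashed p\slashed\eta\gamma_5$, with $\eta$ the transverse
polarization. Since $\gamma_5$ rotates $\eta$ by a right angle, the choice
$\eta=\xi$ or $\eta=t$ gives the tabulated form up to a phase.

Let $\phi(u,\mu)$ be the distribution amplitude of $M$, including its
normalization, and put $\bar u=1-u$. Its moments of order below $l$ vanish,
since they are matrix elements of operators that contain no spin $j$. Its
$l$-th moment is the nonzero coupling by which $M$ was selected. The
Gegenbauer series thus starts at order $l$. Higher terms decrease faster
under evolution, so
\begin{equation}
\phi(u,\mu)\simeq\phi_0\,\alpha_s(\mu)^{\gamma_M}\,
u\bar u\,C_l^{3/2}(\bar u-u),\qquad \phi_0\ne0,\qquad\mu\to\infty .
\label{phi}
\end{equation}
Here $\gamma_M=\gamma_{l+1}$ in rows 1--2, and $\gamma_M=\gamma^T_{l+1}$ in
rows 3--5.

The polarization tensor of $M$ can be built from $t$, $\xi$ and the
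longitudinal vector $p/m-mk/\kappa$ with coefficients rational in $s$. All
scalar products and $\epsilon$-contractions of $p,k,t,\xi$ are rational in
$s$ as well. Hence $A(s)$ is a finite sum of invariant form factors with
rational coefficients. By (A), if it had only finitely many poles it would
be a rational function.

We now compute $A$ for $s\to-\infty$, using (B) with $\mu^2=-s$ and dropping
$m^2$. Since $z\cdot\xi=0$, the covariant derivatives do not emit the
photon, and two graphs remain. The source creates the quark with momentum
$up+k$ if the quark radiates, and with momentum $up$ if the antiquark does.
The derivatives give $\bar u^n$ and $(-u)^n$, and the propagator
denominators are $us$ and $\bar us$. The $d$ and $s$ charges are equal. Up
to a nonzero constant, the leading term is therefore
\begin{equation}
A(s)\big|_{\mu^2=-s}\simeq\frac1s\int_0^1du\,\phi(u,\mu)
\left[\frac{\bar u^n}{u}\,T_1+\frac{(-u)^n}{\bar u}\,T_2\right],
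\label{conv}
\end{equation}
with
\begin{equation}
T_1=\tr[\Pi\,\slashed\xi\slashed k\,\Omega],\qquad
T_2=-\tr[\Pi\,\Omega\,\slashed k\slashed\xi].
\end{equation}
The $\slashed p$ terms of the propagators have dropped out, because
$\Pi\slashed\xi\slashed p=\slashed p\slashed\xi\Pi=0$.

At leading power $\kappa t^2=2$, so that
$E\equiv\tr[\slashed p\slashed t\slashed\xi\slashed k\gamma_5]=\pm8i$.
Rows 1, 2, 4 and 5 involve traces of four Dirac matrices and give the
tabulated values directly. In row 3 we use
$\slashed p\slashed k\slashed q=s\slashed p$,
$\slashed k\slashed p\slashed q=s\slashed k$ and $z=2(p-k)/s+t$ to obtain
\begin{equation}
T_1=s\,\tr[\slashed t\slashed\xi\slashed p\slashed z\gamma_5]=-2E,\qquad
T_2=-s\,\tr[\slashed t\slashed\xi\slashed k\slashed z\gamma_5]=2E .
\end{equation}

In every row $(-1)^{n+l}\,T_2=T_1$. After inserting eq.~(\ref{phi}), the two
terms of eq.~(\ref{conv}) are therefore equal, by $u\leftrightarrow\bar u$.
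Since $C_l^{3/2}=P'_{l+1}$, the remaining integral is
\begin{equation}
\int_0^1dx\,x^{n+1}C_l^{3/2}(2x-1)
=\frac12-\frac{n+1}2\int_0^1dx\,x^nP_{l+1}(2x-1)=\frac12 .
\end{equation}
The last step uses $l+1>n$ and the orthogonality of the Legendre
polynomials.

Returning the source to a fixed renormalization scale multiplies
eq.~(\ref{conv}) by a constant times $\alpha_s(\sqrt{-s})^{-\gamma_O}$,
where $\gamma_O$ is its exponent in eq.~(\ref{gam}). Thus
\begin{equation}
A(s)\simeq\frac{A_0}{s\,[\ln(-s/\Lambda^2)]^{\nu}},\qquad A_0\neq0,\qquad
\nu=\gamma_M-\gamma_O . \label{asy}
\end{equation}
Explicitly, $\nu=\gamma_{J+2}-\gamma_J$ in rows 1--2, $\nu=6/[11(J+1)]$ in
row 3, and $\nu=6/11$ in rows 4--5. It is always positive. For the vector
and axial currents $\nu=25/44$.

No rational function behaves as in eq.~(\ref{asy}), so $A$ has infinitely
many poles. Only finitely many are kinematic or lie at $s\le m^2$. At any
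other pole, the residue is the coupling of $O$ to a meson $X^0$ heavier than
$M$, times a linear combination of the helicity amplitudes for
$X^0\to M\gamma$. One of these amplitudes must be nonzero, so
$\Gamma(X^0\to M\gamma)>0$. With eq.~(\ref{opt}) this proves
eq.~(\ref{main}).

For $J^{PC}\ne1^{--}$, eq.~(\ref{rel}) then gives $\delta_{\pi^0}\ne0$ and
$\Delta\ne0$. For $1^{--}$ the nonets just found couple to the vector
current, so $c=O(\alpha N_c)$ is nonzero and dominates both quantities.
All three relations (\ref{D}) therefore fail in every case.

\section{Violation of Dashen's theorem in the axial-vector meson sector}

For $1^{++}$ mesons the size of the violation is constrained by a relation
of Goldberger--Treiman type \cite{GT}. The axial current is conserved, so
its Goldstone pole must be balanced by form factors whose poles are
axial-vector mesons. The corresponding relation for two-photon form factors
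was given in \cite{MRS}, in connection with the muon $g-2$.

Let $V$ be the $K^{*0}$, with momentum $p$ and polarization $\eta$, and let
$\xi$ now be a general photon polarization. Write $[a,b,c,d]$ for a
contraction with the $\epsilon$ tensor. For
$j_5^\mu=\bar\psi_d\gamma^\mu\gamma_5\psi_s$ we have
\begin{equation}
\langle V\gamma|j_5^\mu|0\rangle=e\big\{G_1\,[\mu,\xi,\eta,k]
+G_2\,(k\cdot\eta)[\mu,\xi,p,k]+G_3\,q^\mu[p,\xi,\eta,k]\big\}.\label{G}
\end{equation}
Three more structures are allowed by Lorentz invariance and parity. Two of
them, $k^\mu[p,\xi,\eta,k]$ and $(p\cdot\xi)[\mu,\eta,p,k]$, are removed by
Schouten identities in which they have unit coefficient. The third,
$[\mu,\xi,\eta,p]$, is then excluded by gauge invariance. The $G_i(s)$ thus
have no kinematic singularities.

The current $j_5^\mu$ remains conserved in the presence of electromagnetism,
so $G_1+sG_3=0$. Let the $V\to K^0\gamma$ amplitude be
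$e\,g_V[p,\xi,\eta,k]$, and let the current couple to the $K^0$ with
strength $f_Pq^\mu$. The Goldstone pole appears only in $G_3$, and we find
\begin{equation}
|G_1(0)|=f_P\,|g_V| . \label{GT}
\end{equation}

Let the $n$-th $1^{++}$ meson, with polarization $\zeta$, couple to the
current with strength $f_nm_n\zeta^\mu$, $f_n\ge0$. Denote by $e\,g_n$ the
coefficient of $[\zeta,\xi,\eta,k]$ in its amplitude for decay into
$V\gamma$. The residue $r_n$ of $G_1$ then has modulus $f_nm_n|g_n|$.

For transverse $\eta$ and $\xi$, only $G_1$ contributes to the part of
eq.~(\ref{G}) orthogonal to $q$. That part is of size $|G_1|\sqrt{-s}$ at
large $-s$. It vanishes at the leading power $s^0$ of the factorization
formula \cite{GKN}, so $G_1\to0$. If $\sum|r_n|/m_n^2$ converges, then by
(A) the difference $G_1-\sum r_n/(s-m_n^2)$ is a polynomial. It vanishes as
$s\to-\infty$ and is therefore zero. Eq.~(\ref{GT}) now gives
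\begin{equation}
f_P|g_V|\le\sum_n\frac{f_n|g_n|}{m_n}. \label{tri}
\end{equation}
If the sum diverges, eq.~(\ref{tri}) holds trivially.

In the rest frame of the decaying meson, each of the two decays has two
nonzero amplitudes with transverse linear polarizations. Their moduli are
$e|g_V|m_V\omega_V$ and $e|g_n|\omega_n$. The spin average and phase space
supply a factor $\omega/(24\pi m^2)$, with $m$ the parent mass. Hence
\begin{equation}
\Gamma_V\equiv\Gamma(V\to K^0\gamma)=\frac\alpha3|g_V|^2\omega_V^3,\qquad
\Gamma_n^T=\frac\alpha3\,\frac{|g_n|^2}{m_n^2}\,\omega_n^3 ,
\end{equation}
where $\Gamma_n^T$ is the width into a photon and a transverse $V$.
Eq.~(\ref{tri}) becomes
\begin{equation}
f_P\sqrt{\frac{\Gamma_V}{\omega_V^3}}\ \le\
\sum_nf_n\sqrt{\frac{\Gamma_n^T}{\omega_n^3}}\ \le\
\Big(\sum_n\frac{f_n^2}{\omega_n^3}\Big)^{1/2}
\Big(\sum_n\Gamma_n^T\Big)^{1/2}. \label{CS}
\end{equation}
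The first factor on the right is finite, because asymptotic freedom gives
$\sum_{m_n^2<s}f_n^2=O(s)$ and $\omega_n\simeq m_n/2$ for large $n$. By
eqs.~(\ref{rel}) and (\ref{opt}), $\im\Delta_n\ge\frac32m_n\Gamma_n^T$.
Inserting this in eq.~(\ref{CS}) proves eq.~(\ref{bound}).

The size of the effect for the lowest nonet can be estimated from data, if
SU(3) breaking and $1/N_c$ corrections are neglected. The radiative
amplitudes carry the flavour factor $\tr\,Q\{X,M^\dagger\}$. It equals $1$
for $f_1\to\rho^0\gamma$ and $\omega\to\pi^0\gamma$, and $-\frac23$ for the
$d\bar s$ transitions. The data collected in \cite{Ru} give
$\Gamma(f_1(1285)\to\rho^0\gamma)=1.3\pm0.3$ MeV (the world average quoted
there) or $0.46\pm0.17$ MeV (CLAS). The central values imply
\begin{equation}
\im\Delta_1\gtrsim\tfrac23\,m_{f_1}\Gamma(f_1\to\rho^0\gamma)
\approx(0.4\mbox{--}1.1)\times10^{-3}\ {\rm GeV}^2 . \label{num}
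\end{equation}
This is comparable with the whole pion splitting,
$m_{\pi^+}^2-m_{\pi^0}^2=1.26\times10^{-3}$ GeV$^2$.

The same data offer a check of the sum rule. If the lowest nonet saturates
it, the first inequality in eq.~(\ref{CS}) becomes an equality. We take
$\Gamma(\omega\to\pi^0\gamma)=0.72$ MeV, the physical photon energies
$380$ and $407$ MeV, and decay constants of $92$ MeV for the pion and
$130$--$150$ MeV for the axial-vector meson \cite{MRS}. This predicts
$\Gamma^T(f_1\to\rho^0\gamma)\approx0.33$--$0.44$ MeV. The measured
transverse fraction is about $0.34$ \cite{Ru}, which gives $0.45$ or $0.16$
MeV for the two data sets.

\section{Summary and Discussions}

At large $N_c$, Dashen's relations hold for a nonet precisely when its
$d\bar s$ member has no electromagnetic self-energy and the nonet does not
mix with the photon. Chiral symmetry guarantees this for Goldstone bosons.
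Given (A) and (B), it is false for infinitely many nonets of every
quark-model $J^{PC}$, excited pseudoscalars included. Dashen's theorem
therefore extends to no such channel as a whole.

The contrast between vector and axial-vector loops found in \cite{GY}
reflects the commutator form of the axial-vector vertices kept there. In QCD
the two sectors are tied together by eq.~(\ref{bound}): if
$K^{*0}\to K^0\gamma$ occurs, the axial-vector relations cannot all hold.
What remains true for every nonet is $\delta_{\pi^+}=\delta_{K^+}$, together
with eq.~(\ref{rel}).

Two limits of these results should be stated. First, the derivations do not
identify which nonets violate the relations. For the lowest $1^{++}$ nonet
the evidence is the estimate (\ref{num}), which uses data at physical quark
masses. Second, the violation is established in the imaginary part of the
pole shift, and we have not determined the real part.

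The real part can be found in two-dimensional large-$N_c$ QCD \cite{tH2}.
For a $d\bar s$ meson the photon merely replaces $g^2C_F$ by $g^2C_F+e^2/9$
in the bound-state equation. With massless quarks this coupling is the only
scale, so $\delta_{K^0}=e^2m_X^2/(9g^2C_F)$, which vanishes only for the
massless state. Whether the real part can vanish for a massive nonet in four
dimensions remains open.

\begin{thebibliography}{99}
\bibitem{Da} R. Dashen, Phys. Rev. {\bf 183}, 1245 (1969).
\bibitem{corr} J. F. Donoghue, B. R. Holstein and D. Wyler, Phys. Rev. D
{\bf 47}, 2089 (1993); J. Bijnens, Phys. Lett. B {\bf 306}, 343 (1993);
J. Bijnens and J. Prades, hep-ph/9610360.
\bibitem{GY} D.-N. Gao and M.-L. Yan, hep-ph/9707232.
\bibitem{GLY} D.-N. Gao, B. A. Li and M.-L. Yan, Phys. Rev. D {\bf 56},
4115 (1997).
\bibitem{BG} J. Bijnens and P. Gosdzinsky, Phys. Lett. B {\bf 388}, 203
(1996).
\bibitem{GY2} D.-N. Gao and M.-L. Yan, hep-ph/9904217.
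\bibitem{largeN} G. 't Hooft, Nucl. Phys. B {\bf 72}, 461 (1974);
E. Witten, Nucl. Phys. B {\bf 160}, 57 (1979).
\bibitem{ERBL} G. P. Lepage and S. J. Brodsky, Phys. Rev. D {\bf 22}, 2157
(1980); A. V. Efremov and A. V. Radyushkin, Phys. Lett. B {\bf 94}, 245
(1980).
\bibitem{GKN} Y. Grossman, M. K\"onig and M. Neubert, arXiv:1501.06569,
Sec.~2.1.
\bibitem{KN} M. K\"onig and M. Neubert, arXiv:1505.03870.
\bibitem{MAB} P. Masjuan, E. Ruiz Arriola and W. Broniowski,
arXiv:1210.0760.
\bibitem{BB} P. Ball and V. M. Braun, Phys. Rev. D {\bf 54}, 2182 (1996).
\bibitem{GT} M. L. Goldberger and S. B. Treiman, Phys. Rev. {\bf 110}, 1178
(1958).
\bibitem{MRS} P. Masjuan, P. Roig and P. Sanchez-Puertas, arXiv:2005.11761.
\bibitem{Ru} A. S. Rudenko, arXiv:1707.00545, Sec.~IV.
\bibitem{tH2} G. 't Hooft, Nucl. Phys. B {\bf 75}, 461 (1974).
\end{thebibliography}
\end{document}
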